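# A short proof that parity-safe digraphs with few ends are kernel-perfect

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dyrkolbotn, Claude Fable 5.2 and Walicki proved that every parity-safe digraph with at most countably many ends is kernel-perfect. We give a short, self-contained proof. It applies to all parity-safe digraphs with fewer than $2^{\aleph_0}$ ends, and this bound is best possible.

## 1. Introduction

Digraphs may have any cardinality, and we use the axiom of choice. Walks, paths and cycles are directed. Paths do not repeat vertices, and a loop is an odd cycle. The length $|P|$ of a path is its number of edges.

A *kernel* of a digraph is an independent set $K$ such that every vertex outside $K$ has a successor in $K$. A digraph is *kernel-perfect* if all its induced subgraphs have kernels.

A *ray* is an infinite path $R=r_0\to r_1\to\cdots$. It *feeds* a ray $R'$ if no finite set of vertices meets all paths from $R$ to $R'$. An *end* is an equivalence class of rays under mutual feeding [2, 7].

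A *fan* from a vertex $v$ to $R$ is an infinite family of paths of positive length from $v$ to $R$ that pairwise share only $v$. As in [2], the paths may meet $R$ before they end. The *type* of a path $P$ ending at $r_n$ is $|P|+n \bmod 2$. A fan is *mixed* if it has infinitely many paths of each type.

A digraph is *parity-safe* if it has no odd cycle and no ray $R$ containing infinitely many vertices with a mixed fan to $R$. Omitting the word "mixed" defines the smaller class of *safe* digraphs.

### Previous results

Richardson [3] proved that a digraph with finite out-degrees and no odd cycle is kernel-perfect. Walicki [5] proved the same for safe digraphs with finitely many ends, and conjectured it for all safe digraphs. Dyrkolbotn, Claude Fable 5.2 and Walicki introduced parity-safety and obtained the best positive result so far.

**Theorem A** ([2, Theorem 1.2]). *A parity-safe digraph with at most countably many ends is kernel-perfect. In particular, so is a safe digraph with at most countably many ends.*

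Zeng [6] then refuted Walicki's conjecture, so some bound on the number of ends is needed. Zeng also adapted the method of [2] to Boolean networks on acyclic digraphs. To my knowledge, the proof in [2] is the only previous proof of Theorem A.

### What is new

We give a simpler proof, which yields the following statement.

**Theorem B.** *Let $G$ be a digraph that has no odd cycle and is not kernel-perfect. Then at least one of the following holds:*

1. *$G$ has at least $2^{\aleph_0}$ ends;*
2. *$G$ has a ray $R$ containing infinitely many vertices with a mixed fan to $R$.*

*Hence every parity-safe digraph with fewer than $2^{\aleph_0}$ ends is kernel-perfect.*

Theorem A is an immediate consequence. The proof in [2] consists of a gluing lemma and a construction of rays, and uses some twenty auxiliary statements. Ours uses four lemmas, and simplifies both parts.

* **Gluing.** The finite-port cover lemma is proved in [2] by constructing "causal, monotone solvers" and showing that they extend from one region to the next. We prove it by cutting the digraph into blocks and solving each block by a fixed rule. Two solutions obtained in this way that agree on the boundary of a region also agree inside it. This is all that compactness requires, so nothing has to be extended.
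* **Rays.** The semikernels, cores, ladder rays, gates and diagonalisation over ends in [2] are replaced by one case distinction. If every non-kernel-perfect set can be split into two such sets along a finite boundary, we get a binary tree of rays. If some such set cannot be split, we construct the mixed fans directly.

Several ideas are taken from [2]: the statement of the cover lemma, compactness on boundary values, extremal kernels of bipartite digraphs, and the observation that vertices reached with only one parity form a bipartite set. The case distinction follows the pattern of the classical perfect set arguments. No result of [2] is assumed. The only theorem we quote is the following.

**Knaster–Tarski theorem** [4]. *A monotone map $\varphi$ of a complete lattice to itself has a greatest fixed point, and this fixed point is above every $J$ with $J\le\varphi(J)$.*

## 2. Stacks and bipartite sets

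Throughout, $G=(V,E)$ is a digraph without odd cycles. Every closed walk in $G$ is even, since it decomposes into cycles. This has two standard consequences.

* Every walk can be shortened to a path with the same ends and the same parity, by cutting out closed subwalks.
* Every strongly connected subgraph is bipartite: colour each vertex by the parity of the walks to it from a fixed root.

Let $N^-(K)$ be the set of vertices with a successor in $K$. A *kernel of* $X\subseteq V$ is a kernel of $G[X]$, that is, a set $K$ with
$$K=X\setminus N^-(K).$$
Call $X$ *good* if $G[X]$ is kernel-perfect, and *bad* otherwise. Subsets of good sets are good. A *rule* for a set $B$ is a map that assigns to each $Q\subseteq B$ a kernel of $Q$. Thus $B$ has a rule if and only if it is good.

The *boundary* $\partial X$ is the set of vertices outside $X$ that are successors of vertices of $X$. A *region* is a set with finite boundary. Two sets *agree on* $X$ if they have the same intersection with $X$.

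A *stack* is a well-ordered family of disjoint vertex sets with no edge from any member to a later member. The first lemma is folklore.

**Lemma 1.** *The union of a stack of good sets is good. Moreover, given a rule $\kappa_B$ for each member $B$, the union has a kernel $K$ such that, for each member $B$,*
$$K\cap B=\kappa_B\bigl(B\setminus N^-(K\setminus B)\bigr).\tag{1}$$

*Proof.* Define a subset $K$ of the union by recursion along the stack, using (1). This is possible because the right side depends only on the part of $K$ in members before $B$. By (1), a vertex of $B$ lies in $K$ if and only if it has no successor in $K\setminus B$ and none in $K\cap B$. So $K$ is a kernel of the union. For a subset $X$ of the union, apply the same argument to the stack of the sets $B\cap X$. ∎

The second lemma says that bipartite sets have a rule that acts locally. It is a form of Bekić's principle for simultaneous fixed points [1].

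**Lemma 2.** *If $G[B]$ is bipartite, then $B$ is good and has a rule $\kappa$ with the following property. For all $Q,Q',X\subseteq B$, if $Q,Q'$ agree on $X$ and $\kappa(Q),\kappa(Q')$ agree on $\partial X$, then $\kappa(Q),\kappa(Q')$ agree on $X$.*

*Proof.* Identify subsets of $B$ with their indicator functions. Order them coordinatewise, using $0<1$ on one colour class and $1<0$ on the other. This gives a complete lattice.

For $Q\subseteq B$ put $\varphi_Q(J)=Q\setminus N^-(J)$. The value of $\varphi_Q(J)$ at $v$ is a function of the values of $J$ at the successors of $v$ in $B$. This function is order-reversing in the usual order. It is therefore monotone in ours, because $v$ and its successors have opposite colours. Let $\kappa(Q)$ be the greatest fixed point of $\varphi_Q$. It is a kernel of $Q$.

Given $Q,Q',X$ as in the statement, put $K=\kappa(Q)$ and $K'=\kappa(Q')$. Let $J$ equal $\max(K,K')$ on $X$ and $K$ on $B\setminus X$. Since $J\ge K$, we have $\varphi_Q(J)\ge K$. Also $J\ge K'$ on $X$ and on $B\cap\partial X$, so
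$$\varphi_Q(J)=\varphi_{Q'}(J)\ge\varphi_{Q'}(K')=K'\quad\text{on }X.$$
Hence $\varphi_Q(J)\ge J$, and Knaster–Tarski gives $J\le K$. Thus $K'\le K$ on $X$. By symmetry, $K=K'$ on $X$. ∎

## 3. The cover lemma

We now give a new proof of [2, Lemma 1.3].

**Lemma 3.** *If every vertex of $G$ lies in a good region, then $V$ is good.*

*Proof.* Suppose first that countably many good regions $W_1,W_2,\dots$ cover $V$. This assumption passes to induced subgraphs, so it suffices to find a kernel of $V$. The sets $U_n=W_1\cup\dots\cup W_n$ are regions. Put $U_0=\varnothing$.

**Cutting $V$ into blocks.** Start with the stack whose only member is $V$. We refine it by repeatedly replacing a member by a finite stack that partitions it, discarding empty sets. Some members are declared *blocks*, and these are never cut again. Round $n=1,2,\dots$ has two steps.

**(a)** Take each $p\in\partial U_n$ in turn. If the member $A$ containing $p$ is not a block, replace it by three sets, in this order: the vertices of $A$ that cannot reach $p$ in $G[A]$; the strong component of $p$ in $G[A]$; the rest of $A$. These form a stack. Declare the strong component a block.

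**(b)** Replace each member $A$ that is not a block by $A\cap U_n$ followed by $A\setminus U_n$. These form a stack, because $A$ misses $\partial U_n$ after step (a). Declare $A\cap U_n$ a block.

The blocks that exist after round $n$ form a finite stack $\mathcal B_n$ whose union contains $U_n$, and $\mathcal B_n\subseteq\mathcal B_{n+1}$.

Fix a rule $\kappa_B$ for each block $B$ as follows. A block made in step (a) is bipartite, and we take the rule from Lemma 2. A block made in step (b) of round $n$ lies in $U_n\setminus U_{n-1}\subseteq W_n$. It is therefore good, and we take any rule. Let $K_n$ be the kernel of $\bigcup\mathcal B_n$ given by Lemma 1 for these rules.

**Claim.** *If $l,m\ge n$ and $K_l,K_m$ agree on $\partial U_n$, then they agree on $U_n$.*

Suppose not. Let $B$ be the first block of $\mathcal B_n$ such that $K_l,K_m$ disagree on $X=B\cap U_n$. Each vertex of $\partial X$ lies in $\partial U_n$, or in $B'\cap U_n$ for an earlier block $B'$ of $\mathcal B_n$. So $K_l,K_m$ agree on $\partial X$. Consequently the sets
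$$Q_l=B\setminus N^-(K_l\setminus B),\qquad Q_m=B\setminus N^-(K_m\setminus B)$$
agree on $X$. By (1), $K_l\cap B=\kappa_B(Q_l)$ and $K_m\cap B=\kappa_B(Q_m)$.

If $B$ was made in step (a), these two kernels agree on $X$ by Lemma 2. If $B$ was made in step (b), then $X=B$, so $Q_l=Q_m$ and the two kernels are equal. Both cases contradict the choice of $B$, and the claim follows.

**The limit.** Each $\partial U_n$ is finite. So, by the usual diagonal argument, $(K_m)$ has a subsequence that is eventually constant on each $\partial U_n$. By the claim, it is eventually constant on each $U_n\cup\partial U_n$. Let $K$ be its pointwise limit.

If $v\in U_n$, then $K$ agrees with some $K_m$, $m\ge n$, on $v$ and all its successors. Hence $v\in K$ if and only if $v$ has no successor in $K$. So $K$ is a kernel of $V$.

**The general case.** Choose a good region $W_v\ni v$ for each vertex $v$. Let $I_v$ be the smallest set that contains $v$ and includes $\partial W_u$ whenever it contains $u$. This set is countable. The set $D_v=\bigcup_{u\in I_v}W_u$ has empty boundary, and it is good by the countable case applied to $G[D_v]$.

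Well-order $V$. The sets $D_v\setminus\bigcup_{u<v}D_u$ form a stack of good sets with union $V$. By Lemma 1, $V$ is good. ∎

## 4. Proof of Theorem B

For $q\in V$ and $X\subseteq V$, let
$$M(q,X)=\{v:\ G[X\cup\{q\}]\text{ contains both an even and an odd walk from }q\text{ to }v\}.$$
Closed walks are even, walks shorten to paths of the same parity, and walks can be prolonged by an edge. Therefore:

* **(M1)** $M(q,X)\subseteq X\setminus\{q\}$, and each vertex of $M(q,X)$ is reached from $q$ by *paths* of both parities in $G[X\cup\{q\}]$.
* **(M2)** No edge goes from $M(q,X)$ to the rest of $X\cup\{q\}$.

Call $q\in Z$ a *hub* of $Z$ if $M(q,Z\setminus F)$ is bad for every finite set $F$. Since $M(q,X)$ grows with $X$, a hub of a subset of $Z$ is a hub of $Z$.

**Lemma 4.** *Every bad set has a hub.*

*Proof.* Suppose that $Z$ has no hub, and let $q\in Z$. Choose a finite $F$ such that $M=M(q,Z\setminus F)$ is good. Let $C$ be the set of vertices reachable from $q$ in $H=G[(Z\setminus F)\cup\{q\}]$.

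For each $v\in C\setminus M$, all walks from $q$ to $v$ in $H$ have the same parity. This parity properly two-colours $G[C\setminus M]$, so $C\setminus M$ is good by Lemma 2. By (M2), the pair $(M,\,C\setminus M)$ is a stack. So $C$ is good by Lemma 1.

Also $q\in C$ and $Z\cap\partial C\subseteq F$. Thus every vertex of $G[Z]$ lies in a good region of $G[Z]$. By Lemma 3 applied to $G[Z]$, the set $Z$ is good. ∎

*Proof of Theorem B.* By assumption $V$ is bad. Say that a region $U$ of $G$ *splits* a set $Z$ if both $Z\cap U$ and $Z\setminus U$ are bad.

**Case 1: every bad set is split by some region.**

For each finite binary string $s$ we construct a bad set $Z_s$ and a path $P_s$ that ends at a hub $q_s$ of $Z_s$. For the empty string, take $V$ and the one-vertex path at a hub of $V$.

Given $Z_s$ and $P_s$, the set $Y=M(q_s,Z_s\setminus V(P_s))$ is bad. Choose a region $U_s$ that splits it, and put
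$$Z_{s0}=Y\cap U_s,\qquad Z_{s1}=Y\setminus U_s.$$
For $j=0,1$, choose a hub $q_{sj}$ of $Z_{sj}$. By (M1), $P_s$ extends to a longer path $P_{sj}$ that ends at $q_{sj}$ and has all its new vertices in $Z_s$.

For an infinite binary string $x$, let $R_x$ be the union of the paths $P_s$ over the initial segments $s$ of $x$. This is a ray, and for each such $s$ its vertices beyond $P_s$ lie in $Z_s$.

Consider two distinct strings, say $x$ beginning with $s0$ and $y$ beginning with $s1$. Then $R_x$ lies inside $U_s$ beyond $P_{s0}$, and $R_y$ lies outside $U_s$ beyond $P_{s1}$. So the finite set
$$V(P_{s0})\cup V(P_{s1})\cup\partial U_s$$
meets every path from $R_x$ to $R_y$. The $2^{\aleph_0}$ rays $R_x$ thus lie in distinct ends, which is conclusion 1.

**Case 2: some bad set $Z$ is split by no region.**

We first show:

> $(*)$ If $p,q$ are hubs of $Z$ and $F$ is finite, then $M(p,V\setminus F)\cap M(q,V\setminus F)$ contains a hub of $Z$.

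Put $U=M(p,V\setminus F)$. By (M2), $\partial U\subseteq F$, so $U$ is a region. The set $Z\cap U$ is bad, since it contains $M(p,Z\setminus F)$. As $U$ does not split $Z$, the set $Z\setminus U$ is good.

Now let $Y=M(q,Z\setminus F)$, a bad subset of $Z\setminus F$. Since $Y$ misses $\partial U$, the pair $(Y\cap U,\,Y\setminus U)$ is a stack. Its second member is good, so $Y\cap U$ is bad by Lemma 1. Any hub of $Y\cap U$ is as required in $(*)$.

Fix a sequence $(i_n,t_n)_{n\ge0}$ with $i_n\le n$ in which every pair in $\mathbb N\times\{0,1\}$ occurs infinitely often. Let $q_0$ be a hub of $Z$, and let $P_0$ be the one-vertex path at $q_0$.

Suppose we have a path $P_n$ through hubs $q_0,\dots,q_n$ of $Z$, ending at $q_n$, and paths $S_0,\dots,S_{n-1}$. Let $F$ be the finite set of all vertices on these paths. By $(*)$, choose a hub $q_{n+1}$ of $Z$ in
$$M(q_{i_n},V\setminus F)\cap M(q_n,V\setminus F).$$
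By (M1), $q_{n+1}\notin F$, and we can make the following two choices.

* Extend $P_n$ to a path $P_{n+1}$ that ends at $q_{n+1}$.
* Then choose a path $S_n$ from $q_{i_n}$ to $q_{n+1}$ that meets $F$ only in $q_{i_n}$ and satisfies $|S_n|+|P_{n+1}|\equiv t_n\pmod 2$.

The union of the paths $P_n$ is a ray $R$ through the distinct vertices $q_0,q_1,\dots$. Each $S_n$ has positive length, ends on $R$, and has type $t_n$. For each $i$, the paths $S_n$ with $i_n=i$ pairwise share only $q_i$, and each type occurs infinitely often among them. So every $q_i$ has a mixed fan to $R$, which is conclusion 2. ∎

## 5. Two remarks

**The bound is best possible.** Zeng [6, Theorem 6.2 and Section 7.1] constructs an acyclic digraph with $2^{\aleph_0}$ vertices that has no kernel and no fan from any vertex to any ray. This digraph is safe. It has at most $(2^{\aleph_0})^{\aleph_0}=2^{\aleph_0}$ rays, and hence at most that many ends. So "fewer than $2^{\aleph_0}$" in Theorem B cannot be replaced by "at most $2^{\aleph_0}$".

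**Coarser ends.** In [5], two rays determine the same end if every vertex of each reaches the other ray. Theorem B also holds with this coarser notion, because the rays $R_x$ of Case 1 remain inequivalent.

Indeed, suppose that $R_x$ and $R_y$ are equivalent in this sense, while a finite set meets all paths from $R_x$ to $R_y$. Then some vertex $f$ of that set reaches $R_y$ and is reached from infinitely many, hence all, vertices of $R_x$. Since $f$ reaches $R_y$, it also reaches $R_x$. So a tail of $R_x$ lies in one strong component. This is impossible: $q_s$ reaches $q_{sj}$ with both parities, so a path back from $q_{sj}$ to $q_s$ would give an odd closed walk.
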